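\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cG}{\mathscr G}
\newcommand{\G}{\mathsf G}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fc}{\mathfrak c}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfe}{\mathsf e}
\newcommand{\W}{\mathsf W}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\bas}{\mathrm{bas}}
\newcommand{\Bas}{\mathsf{Bas}}
\newcommand{\Car}{\mathsf{Car}}
\DeclareMathOperator{\Tot}{Tot}
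\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\title{Weil and Cartan Models for Proper Lie Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Cartan's infinitesimal description of equivariant cohomology to all proper Lie groupoids. The Weil algebra of the Lie algebroid always contains a subalgebra that computes the real cohomology of the classifying space. After restriction to an open set meeting every orbit, this subalgebra is a Cartan model with an explicit differential. If the groupoid is source-connected, the cohomology is then also that of the basic subalgebra defined by a single connection on the Lie algebroid. No restriction is needed for source-proper groupoids. The proof uses the adjustment groupoids that Fischer, Jalali Farahani, Kim and Saemann introduced in gauge theory. These require a Cartan connection, which may not exist even up to Morita equivalence. We replace it by a finite tower of partial adjustments, and show that such a tower always exists.
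\end{abstract}

\tableofcontents

\section{Introduction and results}

\paragraph{Motivation.}
Let a compact Lie group act on a manifold. By a theorem of Cartan~\cite{Cartan}, the equivariant cohomology is computed by the basic elements of a Weil algebra or, equivalently, by invariant polynomials on the Lie algebra with values in differential forms. Much of equivariant differential geometry is carried out in these two models.

Equivariant cohomology is the cohomology of the classifying space of an action groupoid. Many spaces with compact stabilizers, such as orbifolds and gerbes, are instead presented by general proper Lie groupoids $\cG$. Their cohomology $H^\bullet(B\cG)=H^\bullet(B\cG;\R)$ is computed by the Bott--Shulman--Stasheff complex~\cite{BSS}. That complex involves forms on all spaces of composable arrows, and its product is not commutative.

\paragraph{The problem.}
The Lie algebroid $\g$ of $\cG$ has a Weil algebra $\W(\g)$~\cite{Mehta,AC11,AC12}. Does it contain a subcomplex of ``basic'' elements that computes $H^\bullet(B\cG)$? The question goes back to the introduction of~\cite{AC11}. Blohmann and Weinstein~\cite{BW} took it up and proposed to define basic elements by means of a connection on $\g$. The search for such a model is described as unfinished in~\cite{ADS}.

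The difficulty is that $\cG$ acts on $\g$ and on the tangent bundle only up to homotopy, so that there are no invariants to take. Averaging does not remove this difficulty: some proper groupoids have no representation at all that contains the adjoint representations of their isotropy groups.

\paragraph{The solution.}
Our starting point is the key construction of Fischer, Jalali Farahani, Kim and Saemann~\cite{FJKS}. In order to define non-flat connections on principal groupoid bundles, they use a Cartan connection $\vartheta$ to let the tangent groupoid act on $T[1]\g[1]$. The action is the gauge transformation $\xi\mapsto g^{-1}\xi+\vartheta$, extended so as to commute with the differential. They call the resulting action groupoid an adjustment groupoid.

We use its nerve to compute cohomology. The functions on the nerve form a double complex. Contracting it in one direction gives the Bott--Shulman--Stasheff complex, and averaging in the other gives a basic subalgebra.

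This argument needs less than a Cartan connection. It suffices that $\vartheta$ be a multiplicative form, with values in some representation, that is injective on the isotropy Lie algebras. Such forms exist near every orbit. We add them up with a partition of unity and project onto the low eigenspaces of an averaged operator. This produces finitely many nested local solutions, whose basic subalgebras glue inside $\W(\g)$.

\paragraph{State of the art.}
Getzler~\cite{Getzler} treated actions of non-compact groups, and Behrend~\cite{Behrend} treated groupoids with a flat Cartan connection. Arias Abad and Crainic~\cite{AC13} identified the first page of Bott's spectral sequence for every Lie groupoid in terms of representations up to homotopy. Weil and Cartan models of slices are studied in~\cite{Huang}.

The closest result is due to Kraasch-Tarnowsky~\cite{KT1,KT2} and concerns proper groupoids that are \emph{regular}, i.e.\ whose orbits have constant dimension. It uses the multiplicative Ehresmann connections of~\cite{FM}. For regular groupoids we obtain the same graded algebra. Our differential has one more term than the one stated in~\cite[\S3]{KT2}, and Example~\ref{ex:gerbe} shows that this term is needed in general.

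Beyond the regular case, proper groupoids with a Cartan connection are the subject of a conjecture in~\cite[\S5]{KT2}. Accornero, de Melo and Struchiner~\cite{ADS} construct a basic subcomplex and a Chern--Weil map for groupoids with a Cartan connection, but explicitly do not claim that the subcomplex computes $H^\bullet(B\cG)$. Obstructions to Cartan connections on proper groupoids are given in~\cite{Trentinaglia}.

Besides~\cite{FJKS}, we borrow the following ideas. Multiplicative forms and their Spencer operators are from~\cite{CSS}, and the averaging homotopy is modelled on~\cite{Crainic}. For groups, Freed and Hopkins~\cite{FH} obtain the Weil model from the stack of connections. Cutting at spectral gaps is the device used for determinant line bundles in~\cite{Quillen}. The metric condition in Section~\ref{sec:inf} appears in gauge theory in~\cite{KS}.

\paragraph{Results.}
Let $\cG=(\G\rightrightarrows M)$ be a proper Lie groupoid. We assume neither regularity nor the existence of a Cartan connection.
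\begin{enumerate}
\item[(A)] $\W(\g)$ contains a dg-subalgebra that is linked to the Bott--Shulman--Stasheff complex by filtered quasi-isomorphisms of dg-algebras (Theorems~\ref{thm:tower} and~\ref{thm:weil}). Every real characteristic class of principal $\cG$-bundles is therefore a Chern--Weil class (Corollary~\ref{cor:CW}).
\end{enumerate}
For the next two statements, we replace $M$ by a suitable open subset that meets every orbit. This does not change the stack presented by $\cG$. It is unnecessary if $\cG$ is source-proper, is regular, or has a Cartan connection.
\begin{enumerate}
\item[(B)] There are a connection $\nabla$ on $\g$ and a form $\zeta\in\Omega^2(M;\g)$ that identify the subalgebra with an algebra of invariants in $\Omega(M;S\g^*)$. The differential is given by~\eqref{eq:dCar} (Theorem~\ref{thm:cartan}).
\item[(C)] If $\cG$ is source-connected, then $\nabla$ can be chosen such that
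\[
H^\bullet(B\cG)\cong H^\bullet\big(\Bas_\nabla(\g),\ \dd^\nabla-\iota_\rho\big)
\]
as algebras (Theorem~\ref{thm:inf}). Here $\Bas_\nabla(\g)$ consists of the $\nabla$-horizontal elements of $\W(\g)$ with horizontal differential. It depends only on the Lie algebroid and on $\nabla$.
\end{enumerate}
Example~\ref{ex:noCartan} is a proper groupoid that is Morita equivalent neither to a regular groupoid nor to one with a Cartan connection. The general case thus does not reduce to these two.

\paragraph{Outlook.}
Our models depend on choices, and not every connection works in (C), see Example~\ref{ex:bad}. It would be useful to characterize those that do. We also leave open for which groupoids that are not source-proper the restriction in (B) and (C) can be avoided.

\section{Proper Lie groupoids and Weil algebras}

\subsection{Proper Lie groupoids}

All manifolds are Hausdorff and second countable. We follow the conventions of~\cite{FJKS}. Source, target and unit are $\sfs,\sft,\sfe$, and $g_1g_2$ is defined when $\sfs(g_1)=\sft(g_2)$. The Lie algebroid is $\g=\sfe^*\ker\dd\sft$, with anchor $\rho=\dd\sfs$ and the bracket of the left-invariant vector fields $\nu^L$. We write $\fk_x=\ker\rho_x$ for the isotropy Lie algebras. In a representation $V$, an arrow $g$ maps $V_{\sfs(g)}$ to $V_{\sft(g)}$.

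Let $\G_p$ be the manifold of composable strings $(g_1,\dots,g_p)$, with vertices $x_0=\sft(g_1)$ and $x_i=\sfs(g_i)$. The $i$-th face map omits $x_i$. The Bott--Shulman--Stasheff complex $\Tot\Omega(\G_\bullet)$ is a dg-algebra under the cup product, and its cohomology is $H^\bullet(B\cG)$~\cite{BSS}. Its filtration by form degree gives Bott's spectral sequence.

The groupoid is \emph{proper} if $(\sfs,\sft):\G\to M\times M$ is proper, and \emph{source-proper} if $\sfs$ is proper. Let $\pi:M\to X$ be the projection to the orbit space. We use three standard facts about proper Lie groupoids.
\begin{enumerate}
\item[(P1)] $X$ is locally compact, Hausdorff and second countable. Every open cover of $X$ has a subordinate locally finite partition of unity consisting of smooth invariant functions on $M$~\cite{PPT}.
\item[(P2)] There are a smooth left-invariant Haar system on the $\sft$-fibres and a smooth function $\kappa\ge0$ on $M$ such that $\pi|_{\supp\kappa}$ is proper and $\int_{\sft^{-1}(x)}\kappa(\sfs(g))\,\dd g=1$ for all $x$~\cite{Crainic}. In particular, every representation has an invariant metric.
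\item[(P3)] Every orbit has an invariant open neighbourhood over which $\cG$ is Morita equivalent to the action groupoid of a compact Lie group~\cite{Zung,CS}.
\end{enumerate}

\begin{definition}[Trimming]
A \emph{trimming} is an open set $M'\subset M$ that meets every orbit and on whose closure $\pi$ is proper.
\end{definition}

The restriction $\cG|_{M'}$ is proper and Morita equivalent to $\cG$. If $\cG$ is source-proper, then $M$ is itself a trimming. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:trim}
Every proper Lie groupoid has a trimming $M'$. If $\cG$ is source-connected, then $M'$ can be chosen such that $\cG|_{M'}$ is source-connected.
\end{lemma}

\subsection{Weil algebras}

For a vector bundle $E\to Y$, let $\W(E)=C^\infty(T[1]E[1])$ with the de Rham differential. In a local frame, $\W(E)=\Omega(Y)[\eta^\alpha,\dd\eta^\alpha]$ with $\eta^\alpha$ of degree one. The $\eta^\alpha$ are the components of a tautological $E$-valued element $\eta$. To extend a pullback of forms to a dg-algebra map out of $\W(E)$, one freely chooses the image of $\eta$. For instance, a bundle map $\ell:E'\to E$ induces $\ell^\sharp:\W(E)\to\W(E')$ with $\eta\mapsto\ell\eta'$.

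We filter $\W(E)$ by the powers $\I^q$ of the ideal $\I$ of elements of positive degree, and call $q$ the \emph{weight}. The differential and all dg-algebra maps preserve this filtration. On $\Omega(Y)$ it is the filtration by form degree. In each degree it is a finite filtration of a vector bundle by subbundles, and
\begin{equation}\label{eq:gr}
\gr\W(E)=\Gamma\big(\Lambda(TY\oplus E)^*\otimes SE^*\big),
\end{equation}
where $\Lambda^j\otimes S^k$ has degree $j+2k$ and weight $j+k$. A \emph{filtered quasi-isomorphism} is a filtered map that is a quasi-isomorphism on every $\I^q$. For our filtrations, this is equivalent to being a quasi-isomorphism on $\gr$.

Now take $E=\g$, and write $\xi$ for the tautological element. Let $\nabla$ be a connection on $\g$. Choose coordinates $m^i$ and a frame $b_\alpha$, and write $\rho(b_\alpha)=\rho^i_\alpha\partial_i$, $[b_\beta,b_\gamma]=f^\alpha_{\beta\gamma}b_\alpha$ and $\nabla_{\partial_i}b_\beta=\omega^\alpha_{i\beta}b_\alpha$. The elements
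\begin{equation}\label{eq:gens}
\bar m^i=\dd m^i-\rho^i_\alpha\xi^\alpha,\qquad
\bar\xi^\alpha=\dd\xi^\alpha+\tfrac12f^\alpha_{\beta\gamma}\xi^\beta\xi^\gamma+\omega^\alpha_{i\beta}\bar m^i\xi^\beta
\end{equation}
are the components of global elements with values in $TM$ and $\g$. Together with $\xi$, they generate $\W(\g)$ freely over $C^\infty(M)$. This is the usual presentation of the Weil algebra of a Lie algebroid, see~\cite{AC12} and~\cite[\S2.6]{FJKS}. Differentiating~\eqref{eq:gens} gives
\begin{equation}\label{eq:dW}
\begin{aligned}
\dd\bar m^i&=-\rho^i_\alpha\big(\bar\xi^\alpha-\omega^\alpha_{j\beta}\bar m^j\xi^\beta\big)+(\partial_j\rho^i_\alpha)\xi^\alpha\bar m^j,\\
\dd\bar\xi^\alpha&=-\big(f^\alpha_{\beta\gamma}+\rho^i_\gamma\omega^\alpha_{i\beta}\big)\xi^\beta\bar\xi^\gamma-\omega^\alpha_{i\beta}\bar m^i\bar\xi^\beta+\cdots,
\end{aligned}
\end{equation}
where each omitted term contains a factor $\xi$ and no factor $\bar\xi$.

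\begin{definition}[Basic subalgebra of a connection]
An element of $\W(\g)$ is \emph{horizontal} if it lies in the subalgebra $\Omega(M;S\g^*)$ generated by functions, $\bar m$ and $\bar\xi$. We write $\Bas_\nabla(\g)$ for the dg-algebra of horizontal elements with horizontal differential, cf.~\cite{BW}.
\end{definition}

Setting $\xi=0$ in~\eqref{eq:dW} shows that $\dd$ acts on $\Bas_\nabla(\g)$ as $\dd^\nabla-\iota_\rho$. Here $\iota_\rho$ is the $\Gamma(S\g^*)$-linear derivation $\bar m\mapsto\rho\bar\xi$.

For $\nu\in\Gamma(\g)$, let $\iota_\nu$ be the derivation of degree $-1$ with $\iota_\nu\xi=\nu$ and $\iota_\nu\bar m=\iota_\nu\bar\xi=0$, and put $L_\nu=[\dd,\iota_\nu]$. Then $\Bas_\nabla(\g)$ is the joint kernel of all $\iota_\nu$ and $L_\nu$. Recall the basic $\g$-connections on $\g$ and $TM$,
\[
\nabla^\bas_\nu\mu=\nabla_{\rho\mu}\nu+[\nu,\mu],\qquad
\nabla^\bas_\nu v=\rho(\nabla_v\nu)+[\rho\nu,v],
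\]
which are intertwined by $\rho$. The operator $L_\nu$ acts on functions as $\rho(\nu)$, and~\eqref{eq:dW} gives
\begin{equation}\label{eq:L}
L_\nu\bar m^i=-(\nabla^\bas_\nu\partial_j)^i\,\bar m^j,\qquad
L_\nu\bar\xi^\alpha\equiv-(\nabla^\bas_\nu b_\gamma)^\alpha\,\bar\xi^\gamma\mod\I^2 .
\end{equation}

\section{Partial adjustments}

\subsection{The adjustment groupoid of a partial adjustment}

\begin{definition}[Partial adjustment]
Let $E$ be a representation of $\cG$. A form $\vartheta\in\Omega^1(\G;\sfs^*E)$ is \emph{multiplicative} if
\begin{equation}\label{eq:mult}
\vartheta(\gamma_1\gamma_2)=g_2^{-1}\vartheta(\gamma_1)+\vartheta(\gamma_2)
\end{equation}
for all composable $\gamma_i\in T_{g_i}\G$. Its \emph{symbol} is $\ell=\vartheta|_\g:\g\to E$. We call $(E,\vartheta)$ a \emph{partial adjustment} if $\ell$ is injective on every $\fk_x$. It is \emph{tight} if, in addition, $\ell$ is surjective.
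\end{definition}

Equation~\eqref{eq:mult} implies that $\sfe^*\vartheta=0$, that $\vartheta(\nu^L)=\sfs^*(\ell\nu)$, and that $\ell(\mathrm{Ad}_g\nu)=g\,\ell\nu$ for $\nu\in\fk_{\sfs(g)}$. The adjustments of~\cite{FJKS}, i.e.\ Cartan connections, are the case $E=\g$ and $\ell=\mathrm{id}$.

The construction of~\cite[\S4.3]{FJKS} applies to any partial adjustment. We describe it through the functions on its nerve. Put $\W_p=\W(x_0^*E\to\G_p)$. The cofaces $\partial_i:\W_p\to\W_{p+1}$ are the dg-algebra maps that pull back forms along the face maps and satisfy
\begin{equation}\label{eq:cofaces}
\partial_0\eta=g_1^{-1}\eta+\mathrm{pr}_1^*\vartheta,\qquad\partial_i\eta=\eta\quad(i\ge1).
\end{equation}
The codegeneracies fix $\eta$. The cosimplicial identities follow from~\eqref{eq:mult} and $\sfe^*\vartheta=0$. We put $\delta=\sum_i(-1)^i\partial_i$. On $\W_0=\W(E)$ we write $\sfs^\sharp=\partial_0$ and $\sft^\sharp=\partial_1$, and $\sfe^\sharp:\W_1\to\W_0$ denotes the codegeneracy.

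\begin{definition}[Basic elements]
The \emph{basic subalgebra} of $(E,\vartheta)$ is $\W(E)_\bas=\{\alpha\in\W(E):\sfs^\sharp\alpha=\sft^\sharp\alpha\}$.
\end{definition}

We also allow coefficients in a representation $V$. We write $\W_p\otimes V$ for the elements with values in $x_0^*V$, and let $\partial_0$ act on the coefficients by $g_1:V_{x_1}\to V_{x_0}$. The $\delta$-closed elements of $\W_0\otimes V$ are called \emph{equivariant}.

\subsection{Comparison with the Bott--Shulman--Stasheff complex}

By the definition of a partial adjustment, $(\rho,\ell):\g\to TM\oplus E$ is injective. Let $F$ be its cokernel.

\begin{lemma}\label{lem:average}
The bundle $F$ is naturally a representation of $\cG$. If $\cG$ is proper and $V$ is a representation, then
\[
H^p(\gr\W_\bullet\otimes V,\delta)=
\begin{cases}\Gamma(\Lambda F^*\otimes SE^*\otimes V)^{\cG},&p=0,\\ 0,&p>0.\end{cases}
\]
Every invariant section of weight $q$ is the leading term of an equivariant element of $\I^q\otimes V$.
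\end{lemma}

\begin{proof}
By~\eqref{eq:mult}, the tangent groupoid acts on $TM\oplus E$ from the right by
\[
(v,u)\cdot\gamma=\big(\dd\sfs(\gamma),\,g^{-1}u+\vartheta(\gamma)\big),\qquad\gamma\in T_g\G,\quad\dd\sft(\gamma)=v .
\]
The nerve of this action is $T\G_p\oplus x_0^*E$, and its face maps are dual to the cofaces on $\W^1_\bullet$.

Fix $g$, and let $R_g$ be the linear space of all pairs $(w,w\cdot\gamma)$ with $\gamma\in T_g\G$. If $w=0$, then $\gamma=\nu^L_g$ for some $\nu\in\g_{\sfs(g)}$, and $w\cdot\gamma=(\rho\nu,\ell\nu)$. Since $(\rho,\ell)$ is injective, $\gamma$ is always determined by the pair $(w,w\cdot\gamma)$. We also see that $R_g$ surjects onto the first factor and meets the second in $(\rho,\ell)(\g)$. Inverting arrows gives the same statement with the factors exchanged. Hence $R_g$ is the preimage of the graph of an isomorphism $F_{\sfs(g)}\to F_{\sft(g)}$. These isomorphisms are smooth in $g$ and compatible with products and units, so $F$ is a representation.

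It follows that $T\G_p\oplus x_0^*E$ is the bundle of tuples $(w_0,\dots,w_p)$, with $w_i\in(TM\oplus E)_{x_i}$, whose classes in $F$ satisfy $[w_{i-1}]=g_i[w_i]$. A splitting $TM\oplus E\cong F\oplus\g$ identifies it with $x_0^*F\oplus\bigoplus_{i=0}^px_i^*\g$. Moreover, $\partial_0\dd\eta\equiv g_1^{-1}\dd\eta$ modulo $\I^2$. Thus~\eqref{eq:gr} becomes
\[
\gr\W_p\otimes V=\Gamma\Big(\G_p;\ x_0^*Z\otimes\bigotimes_{i=0}^px_i^*\Lambda\g^*\Big),\qquad Z=\Lambda F^*\otimes SE^*\otimes V .
\]
The coface $\partial_i$ is the usual one for the representation $Z$, combined with the insertion of $1\in\Lambda\g^*$ at the $i$-th vertex.

For a $p$-cochain $c$ with $p\ge1$, let $c^0$ be its component of degree zero in the last factor $\Lambda\g^*$. Using (P2), put
\[
(Kc)(g_1,\dots,g_{p-1})=\int_{\sft^{-1}(x_{p-1})}c^0(g_1,\dots,g_{p-1},g)\,\kappa(\sfs(g))\,\dd g .
\]
Then $K\partial_ic=\partial_iKc$ for $i\le p$, where the case $i=p$ uses left invariance. Also $K\partial_{p+1}c=c$. Hence $K\delta-\delta K=(-1)^{p+1}$, and the cohomology vanishes for $p>0$. For a $0$-cochain $c$, the elements $\partial_0c$ and $\partial_1c$ involve different copies of $\Lambda\g^*$. They agree precisely when $c$ is an invariant section of $Z$.

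The filtration is finite in each degree, so $H^1(\I^{q+1}\otimes V,\delta)=0$ as well. The last claim follows from the long exact sequence of the pair $\I^{q+1}\subset\I^q$.
\end{proof}

We note two cases of the last claim. The identity of $F$ gives an equivariant element $\varepsilon\in\W^1(E)\otimes F$, namely the class of $(\dd m,\eta)$. The identity of $E$ gives an equivariant element
\begin{equation}\label{eq:Phi}
\Phi\in\W^2(E)\otimes E\qquad\text{with}\qquad\Phi\equiv\dd\eta\mod\I^2 .
\end{equation}
We call any such $\Phi$ a \emph{covariant curvature}.

\begin{proposition}\label{prop:compare}
For a partial adjustment of a proper Lie groupoid, the inclusions
\[
\W(E)_\bas\longrightarrow\Tot\W_\bullet\longleftarrow\Tot\Omega(\G_\bullet)
\]
are filtered quasi-isomorphisms of dg-algebras.
\end{proposition}

\begin{proof}
Both maps respect the cup product and the filtration. By Lemma~\ref{lem:average}, the sequence $0\to\gr\W(E)_\bas\to\gr\W_0\to\gr\W_1\to\cdots$ is exact. This proves the claim for the first map. On $\gr\W_p$, the differential $\dd$ induces the $\Omega(\G_p)$-linear Koszul differential $\eta\mapsto\dd\eta$. The derivation $\dd\eta\mapsto\eta$ shows that its cohomology is $\gr\Omega(\G_p)$. This proves the claim for the second map.
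\end{proof}

\section{Adjustment towers and the Weil model}

\subsection{Existence of adjustment towers}

Partial adjustments need not exist globally, so we let the representation vary over the orbit space.

\begin{definition}[Adjustment tower]
An \emph{adjustment tower} $\mathcal T$ consists of
\begin{itemize}
\item invariant open sets $U_0,\dots,U_n$ that cover $M$;
\item a partial adjustment $(E_r,\vartheta_r)$ of $\cG|_{U_r}$ for each $r$;
\item equivariant surjections $\varpi_{r'r}:E_r\to E_{r'}$ over $U_r\cap U_{r'}$ for $r'<r$, such that $\vartheta_{r'}=\varpi_{r'r}\vartheta_r$ and $\varpi_{r''r'}\varpi_{r'r}=\varpi_{r''r}$.
\end{itemize}
The tower is \emph{tight over} an open set $M'$ if each symbol $\ell_r$ is surjective over $U_r\cap M'$. It is \emph{tight} if it is tight over $M$.
\end{definition}

\begin{theorem}\label{thm:tower}
Let $\cG$ be a proper Lie groupoid and $M'$ a trimming. Then $\cG$ has an adjustment tower that is tight over $M'$.
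\end{theorem}

\begin{proof}
\emph{Step 1: local partial adjustments.}
By (P3), every orbit has an invariant open neighbourhood with a representation $V$ on which all isotropy groups act faithfully. Choose a connection $\nabla$ on $V$, and regard the action as a section $a$ of $\mathrm{Hom}(\sfs^*V,\sft^*V)$. Put $\vartheta=a^{-1}\nabla a$. Differentiating $a(g_1g_2)=a(g_1)a(g_2)$ gives~\eqref{eq:mult} for the representation $\mathrm{End}(V)$. On $\fk_x$, the symbol is the derivative of the isotropy representation, which is injective.

By (P1), we obtain invariant open sets $O_i$, partial adjustments $(E^i,\vartheta^i)$ over them, and a locally finite invariant partition of unity with $\supp\chi_i\subset O_i$. Fix invariant metrics on the $E^i$ and any Riemannian metric on $M$. For a finite set $I$ of indices, put
\[
O_I=\bigcap_{i\in I}O_i\setminus\bigcup_{j\notin I}\supp\chi_j,\qquad
E^I=\bigoplus_{i\in I}E^i,\qquad\vartheta^I=(\chi_i\vartheta^i)_{i\in I}.
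\]
The sets $O_I$ are invariant and open, they cover $M$, and $O_I\cap O_J\subset O_{I\cap J}$. Since the $\chi_i$ are invariant and sum to one, $(E^I,\vartheta^I)$ is a partial adjustment over $O_I$. Let $\ell^I$ be its symbol.

\emph{Step 2: an invariant operator.}
For $u\in E^I_x$, define
\[
Q(u)=\min_{\nu\in\g_x}\big(|\rho\nu|^2+|u-\ell^I\nu|^2\big),\qquad
\langle\Delta_Iu,u\rangle=\int_{\sft^{-1}(x)}Q(g^{-1}u)\,\kappa(\sfs(g))\,\dd g .
\]
Here $Q(u)$ is the squared distance from $(0,u)$ to the subbundle $(\rho,\ell^I)(\g)$, so $Q$ is a smooth quadratic form. It satisfies $0\le Q(u)\le|u|^2$, and it vanishes exactly on $\ell^I(\fk_x)$. The groupoid permutes these subspaces. Hence $\Delta_I$ is a smooth, symmetric, equivariant endomorphism with
\[
0\le\Delta_I\le1,\qquad\ker(\Delta_I)_x=\ell^I(\fk_x).
\]
Let $J\subset I$. Over $O_I\cap O_J$ we have $\vartheta^I=(\vartheta^J,0)$, and therefore $\Delta_I=\Delta_J\oplus\mathrm{id}$. So the eigenvalues below $1$, their eigenspaces, and the components of $\vartheta^I$ in these eigenspaces do not depend on $I$.

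\emph{Step 3: cutting at spectral gaps.}
List the eigenvalues with multiplicity as $\lambda_1\le\lambda_2\le\cdots$, continue the list by $1$'s, and put $\lambda_0=0$. By Step~2, these are continuous invariant functions on $M$. For $0\le r\le n=\rk\g$, consider the invariant open set
\[
U_r^\circ=\{\lambda_r<\lambda_{r+1}\}.
\]
Over it, the eigenspaces of $\lambda_1,\dots,\lambda_r$ form a smooth representation $E_r$ of rank $r$. Let $\vartheta_r$ be the orthogonal projection of $\vartheta^I$ to $E_r$. It is multiplicative because the projection is equivariant, and it is independent of $I$ because $\lambda_r<1$. Since $\lambda_{r+1}>0$, the fibre of $E_r$ at $x$ contains $\ell^I(\fk_x)$. Thus $(E_r,\vartheta_r)$ is a partial adjustment. For $r'<r$ we have $E_{r'}\subset E_r$ on the overlap, and we let $\varpi_{r'r}$ be the orthogonal projection.

\emph{Step 4: tightness.}
Let $Y_r\subset U_r^\circ$ be the open set on which $\ell_r$ is surjective. If $\dim\fk_x=r$, then $\lambda_r(x)=0<\lambda_{r+1}(x)$ and $(E_r)_x=\ell^I(\fk_x)$. In this case the whole orbit of $x$ lies in $Y_r$. Put
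\[
U_r=M\setminus\pi^{-1}\big(\pi(\overline{M'}\setminus Y_r)\big).
\]
This set is open because $\pi$ is proper, and hence closed, on $\overline{M'}$. It contains every $x$ with $\dim\fk_x=r$, so the $U_r$ cover $M$. By construction $U_r\cap M'\subset Y_r$. Since $M'$ meets every orbit, this also gives $U_r\subset U_r^\circ$.
\end{proof}

\subsection{The Weil model}

We first describe how to glue along a tower. For $y\in X$, let $r(y)$ be the largest $r$ with $y\in\pi(U_r)$. Suppose that we have sheaves $\mathcal S_r$ on $\pi(U_r)$ and maps $\mathcal S_{r'}\to\mathcal S_r$ over the overlaps for $r'<r$, compatible with composition. A section of the \emph{glued sheaf} $\mathcal S$ is a family of germs in the stalks $(\mathcal S_{r(y)})_y$ that is locally induced by a section of a single $\mathcal S_r$. A section of $\mathcal S_r$ defined near $y$ has $r\le r(y)$, so it can be mapped to $\mathcal S_{r(y)}$ near $y$. Therefore
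\begin{equation}\label{eq:stalk}
\mathcal S_y=(\mathcal S_{r(y)})_y .
\end{equation}

The maps $\varpi_{r'r}^\sharp$ commute with~\eqref{eq:cofaces}. We may thus glue the sheaves $O\mapsto\W(E_r|_{\pi^{-1}O})_\bas$ to a sheaf $\mathcal B$. In the same way, we glue the algebras $\W_p$ to sheaves $\mathcal W_p$, and we glue the filtration steps of both.

\begin{definition}[Weil model]
The \emph{Weil model} of $\mathcal T$ is the commutative dg-algebra $\W_\bas(\mathcal T)=\mathcal B(X)$.
\end{definition}

\begin{theorem}\label{thm:weil}
For any adjustment tower on a proper Lie groupoid, the maps
\[
\W_\bas(\mathcal T)\longrightarrow\Tot\mathcal W_\bullet(X)\longleftarrow\Tot\Omega(\G_\bullet)
\]
are filtered quasi-isomorphisms of dg-algebras. In particular, $H^\bullet(\W_\bas(\mathcal T))\cong H^\bullet(B\cG)$. If $\mathcal T$ is tight over an open set $M'$ that meets every orbit, then the symbols embed $\W_\bas(\mathcal T)$ as a filtered dg-subalgebra of $\W(\g)$.
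\end{theorem}

\begin{proof}
Both maps come from maps of complexes of sheaves on $X$. Apply Proposition~\ref{prop:compare} over the neighbourhoods of $y$ in $\pi(U_{r(y)})$. By~\eqref{eq:stalk}, the sheaf maps are quasi-isomorphisms on the stalks of every filtration step. All terms of these complexes are modules over the smooth invariant functions, so they are fine by (P1). On a paracompact Hausdorff space, a stalkwise quasi-isomorphism of bounded below complexes of fine sheaves is a quasi-isomorphism on global sections. This proves the first claim.

Since $\ell_{r'}=\varpi_{r'r}\ell_r$, the maps $\ell_r^\sharp$ glue to $\ell^\sharp:\W_\bas(\mathcal T)\to\W(\g)$. Let $\alpha$ be a basic element of $\W(E_r)$ over an invariant open set, and suppose that $\ell_r^\sharp\alpha\in\I^q$. Over $M'$, the map $\gr\ell_r^\sharp$ is injective, so $\alpha\in\I^q$ there. Hence $\sft^\sharp\alpha=\sfs^\sharp\alpha$ lies in $\I^q$ over $\sfs^{-1}(M')$. The map $\sft:\sfs^{-1}(M')\to M$ is a surjective submersion, so $\alpha\in\I^q$ everywhere. Thus the filtration is the induced one, and taking $q$ large shows that $\ell^\sharp$ is injective.
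\end{proof}

\subsection{Chern--Weil theory}

Consider a principal $\cG$-bundle over a manifold $B$. It is given on an open cover $\{B_a\}$ by maps $\phi_a:B_a\to M$ and a cocycle $g_{ab}$ with $\sft g_{ab}=\phi_a$ and $\sfs g_{ab}=\phi_b$. Extending~\cite[\S6.2]{FJKS}, we define a \emph{$\mathcal T$-adjusted connection} to be a family of forms $A_{a,r}\in\Omega^1(\phi_a^{-1}U_r;\phi_a^*E_r)$ with
\begin{equation}\label{eq:conn}
A_{b,r}=g_{ab}^{-1}A_{a,r}+g_{ab}^*\vartheta_r,\qquad A_{a,r'}=\varpi_{r'r}A_{a,r}.
\end{equation}

\begin{corollary}\label{cor:CW}
Every principal $\cG$-bundle has a $\mathcal T$-adjusted connection. Substituting it for $\eta$ gives a dg-algebra map $\W_\bas(\mathcal T)\to\Omega(B)$ that induces the characteristic map $H^\bullet(B\cG)\to H^\bullet(B)$.
\end{corollary}

\begin{proof}
For a partition of unity $\psi_b$ on $B$, the forms $A_{a,r}=\sum_b\psi_b\,g_{ba}^*\vartheta_r$ satisfy~\eqref{eq:conn} by~\eqref{eq:mult}. Comparing~\eqref{eq:conn} with~\eqref{eq:cofaces}, we see that $\eta\mapsto A_{a_0,r}$ defines a map of cosimplicial dg-algebras from $\mathcal W_\bullet(X)$ to the \v Cech--de Rham complex of the cover. On $\Omega(\G_\bullet)$ it is the pullback along the cocycle, which represents the characteristic map. It sends $\W_\bas(\mathcal T)$ to $\Omega(B)$. The claim now follows from Theorem~\ref{thm:weil}.
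\end{proof}

\section{Infinitesimal description and the Cartan model}\label{sec:inf}

Throughout this section, $\cG$ is proper and all towers are tight. By Lemma~\ref{lem:trim} and Theorem~\ref{thm:tower}, a tight tower exists after restriction to a trimming, and source-connectedness can be preserved.

\subsection{Adapted connections}

Fix a partial adjustment $(E,\vartheta)$. For $\nu\in\Gamma(\g)$, the vector field $\nu^L$ is tangent to the $\sft$-fibres. Contraction with it therefore extends to a derivation $J_\nu$ of $\W_1$ that kills $\sft^\sharp\W(E)$. We define derivations of $\W(E)$ by
\[
\iota^E_\nu=\sfe^\sharp J_\nu\sfs^\sharp,\qquad L^E_\nu=[\dd,\iota^E_\nu].
\]

\begin{lemma}\label{lem:infbasic}
All $\iota^E_\nu$ and $L^E_\nu$ vanish on $\W(E)_\bas$. If $\cG$ is source-connected, then $\W(E)_\bas$ is their joint kernel.
\end{lemma}

\begin{proof}
The first claim follows from $J_\nu\sft^\sharp=0$. Let $J'$ be the contraction on $\W_2$ defined in the same way by the vector field $(0,\nu^L)$ on $\G_2$. Checking on forms, on $\eta$ and on $\dd\eta$ gives $J'\partial_i=\partial_iJ_\nu$ for $i=0,1$. The codegeneracy $\varsigma$ induced by $g\mapsto(g,\sfe_{\sfs(g)})$ satisfies $\varsigma\partial_1=\mathrm{id}$ and $\varsigma\partial_0=\sfs^\sharp\sfe^\sharp$. Since $\partial_1\sfs^\sharp=\partial_0\sfs^\sharp$, we obtain
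\[
J_\nu\sfs^\sharp=\varsigma J'\partial_1\sfs^\sharp=\varsigma J'\partial_0\sfs^\sharp=\sfs^\sharp\iota^E_\nu .
\]
Let $\alpha$ lie in the joint kernel, and expand $\sfs^\sharp\alpha$ in $\eta$ and $\dd\eta$, using a frame pulled back along $\sft$. The coefficients are forms on $\G$ that are killed by contraction and Lie derivative along all $\nu^L$. If the $\sft$-fibres are connected, these forms are pullbacks along $\sft$. Hence $\sfs^\sharp\alpha=\sft^\sharp\beta$ for some $\beta$, and applying $\sfe^\sharp$ gives $\beta=\alpha$.
\end{proof}

For a representation $V$, let $\nabla^V_\nu v$ be the derivative of $g\mapsto g\,v(\sfs(g))$ in the direction $\nu$. In a local frame of $E$, we write $\nabla^E_\nu=\rho(\nu)+R_\nu$. The form $g\vartheta$ takes values in $\sft^*E$, so its Lie derivative along $\nu^L$ is defined. The \emph{Spencer operator}~\cite{CSS} is
\[
D\nu=\sfe^*\mathcal L_{\nu^L}(g\vartheta)\in\Omega^1(M;E).
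\]
It satisfies $D(\varphi\nu)=\varphi D\nu+\dd\varphi\otimes\ell\nu$. In a local frame, $D\nu=\sfe^*\iota_{\nu^L}\dd\vartheta+\dd(\ell\nu)$, because $\sfe^*\vartheta=0$.

The flow of $\nu^L$ is right multiplication by local bisections. Differentiating~\eqref{eq:mult} along this flow gives $\mathcal L_{\nu^L}(g\vartheta)=g\,\sfs^*(D\nu)$. Evaluating on $\mu^L$ at the units yields
\begin{equation}\label{eq:IM}
\nabla^E_\nu(\ell\mu)=D_{\rho\mu}\nu+\ell[\nu,\mu].
\end{equation}

\begin{definition}[Adapted connection]
A connection $\nabla$ on $\g$ is \emph{adapted} to $(E,\vartheta)$ if $\ell\circ\nabla=D$.
\end{definition}

Suppose from now on that $(E,\vartheta)$ is tight. Then adapted connections exist, since $D-\ell\circ\nabla$ is a tensor for any $\nabla$ and can be lifted along $\ell$. The anchor is injective on the subbundle $\fc=\ker\ell$, and
\[
E=\g/\fc,\qquad F=TM/\rho(\fc).
\]
Under the second identification, $\ell^\sharp\varepsilon$ is the class of $\bar m$.

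\begin{lemma}\label{lem:adapted}
Let $\nabla$ be adapted. Then $\iota_\nu\ell^\sharp=\ell^\sharp\iota^E_\nu$ and $L_\nu\ell^\sharp=\ell^\sharp L^E_\nu$. The basic connections preserve $\fc$ and $\rho(\fc)$, and they induce $\nabla^E$ and $\nabla^F$ on the quotients.
\end{lemma}

\begin{proof}
From~\eqref{eq:cofaces} we get
\[
\iota^E_\nu\dd m=\rho\nu,\qquad\iota^E_\nu\eta=\ell\nu,\qquad\iota^E_\nu\dd\eta=-R_\nu\eta+D\nu-\dd(\ell\nu).
\]
The first identity of the lemma is then clear on forms and on $\eta$. Both of its sides are $C^\infty(M)$-linear in $\nu$, so we may check it on $\dd\eta$ for $\nu=b_\beta$. By~\eqref{eq:gens}, we have $\iota_\nu\dd\xi^\alpha=-f^\alpha_{\beta\gamma}\xi^\gamma+\omega^\alpha_{i\beta}\bar m^i$. Put $\ell_\gamma=\ell b_\gamma$. Using $\ell\circ\nabla=D$ and $\bar m=\dd m-\rho\xi$, we find
\[
\iota_\nu\dd(\ell_\gamma\xi^\gamma)=D\nu-\dd(\ell\nu)+\big(\rho(\nu)\ell_\gamma-\ell[\nu,b_\gamma]-D_{\rho b_\gamma}\nu\big)\xi^\gamma .
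\]
By~\eqref{eq:IM}, the expression in parentheses is $-R_\nu\ell_\gamma$, as required. The second identity follows because $\ell^\sharp$ commutes with $\dd$.

Equation~\eqref{eq:IM} says that $\ell\,\nabla^\bas_\nu=\nabla^E_\nu\,\ell$, which is the claim about $\fc$. For $\theta\in\Gamma(F^*)$, equivariance of $\varepsilon$ gives $\sfs^\sharp\langle\theta,\varepsilon\rangle=\langle g\,\theta(\sfs(g)),\sft^\sharp\varepsilon\rangle$. Hence $L^E_\nu\langle\theta,\varepsilon\rangle=\langle\nabla^{F^*}_\nu\theta,\varepsilon\rangle$. Applying $\ell^\sharp$ and~\eqref{eq:L} shows that the dual of $\nabla^\bas$ restricts to $\nabla^{F^*}$ on $F^*\subset T^*M$.
\end{proof}

We now make choices for all levels of a tower at once. We identify $\zeta\in\Omega^2(M;\g)$ with the horizontal element $\frac12\zeta_{ij}\bar m^i\bar m^j$. It plays the role of the primitive of a covariant adjustment in~\cite{FJKS}.

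\begin{proposition}\label{prop:choices}
Let $\mathcal T$ be a tight tower. After shrinking the cover $\{U_r\}$, there are a Riemannian metric on $M$, a connection $\nabla$ on $\g$ and a form $\zeta\in\Omega^2(M;\g)$ such that:
\begin{enumerate}
\item[(i)] $\nabla$ is adapted to $(E_r,\vartheta_r)$ over each $U_r$, and $\nabla^\bas$ preserves the metric;
\item[(ii)] over each $U_r$, we have $\ell_r(\bar\xi+\zeta)=\ell_r^\sharp\Phi_r$ for a covariant curvature $\Phi_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the following patching argument three times. Choose an invariant open cover $\{U_r'\}$ with $\overline{U_r'}\subset U_r$. For non-empty $I\subset\{0,\dots,n\}$, put
\[
U_I=\bigcap_{r\in I}U_r\setminus\bigcup_{r\notin I}\overline{U'_r}.
\]
These sets form an invariant open cover, and $U_I$ meets $U_r'$ only if $r\in I$. Suppose that for each $r$ we have a condition that is preserved by convex combinations with invariant coefficients. Suppose also that over each $U_I$ we have a datum satisfying the conditions for all $r\in I$. An invariant partition of unity then gives a global datum that satisfies the $r$-th condition over $U_r'$. We replace $U_r$ by $U_r'$ and continue. In each step we therefore work over one $U_I$, and we put $r=\max I$.

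\emph{The metric.} We require that the dual metric be invariant on each $F_{r'}^*\subset T^*M$. For $r'\in I$, these bundles are subrepresentations of $F_r^*$. It suffices to extend an invariant metric on $F_r^*$ to $T^*M$.

\emph{The connection.} Start with a connection $\nabla$ adapted to $(E_r,\vartheta_r)$. Split $TM$ orthogonally as $\rho(\fc_r)\oplus F_r$. Let $\nabla'$ be the sum of $\nabla^{F_r}$ and any metric $\g$-connection on $\rho(\fc_r)$. It preserves the metric, since the metric on $F_r$ is invariant. By Lemma~\ref{lem:adapted},
\[
\nabla'_\nu v-\nabla^\bas_\nu v=\rho\big(\Theta(v)\nu\big)
\]
for some $\Theta\in\Omega^1(U_I;\mathrm{Hom}(\g,\fc_r))$. The connection $\nabla+\Theta$ is still adapted, and its basic connection on $TM$ is $\nabla'$. It is adapted to the lower levels too, because $D_{r'}=\varpi_{r'r}D_r$. This gives (i).

\emph{The form $\zeta$.} We choose covariant curvatures for the levels in $I$ in increasing order, such that $\varpi\Phi_{k}=\varpi^\sharp\Phi_{j}$ for consecutive levels $j<k$, where $\varpi=\varpi_{jk}$. This is possible for the following reason. For an arbitrary $\Phi_k$, the difference $\varpi\Phi_k-\varpi^\sharp\Phi_j$ is equivariant, of degree two, and in $\I^2$. By Lemma~\ref{lem:average}, it is an invariant section of $\Lambda^2F_k^*\otimes E_j$. We lift it by an equivariant splitting of $\varpi$ and subtract the lift from $\Phi_k$.

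Since $\sfs^\sharp\Phi_r=g^{-1}\sft^\sharp\Phi_r$, we have $\iota^{E_r}_\nu\Phi_r=0$. By Lemma~\ref{lem:adapted}, the element $\ell_r^\sharp\Phi_r-\ell_r\bar\xi$ is horizontal. It also lies in $\I^2$, so it equals $\ell_r\zeta$ for some $\zeta\in\Omega^2(U_I;\g)$. Applying $\varpi_{r'r}$ gives (ii) for all $r'\in I$.
\end{proof}

For the rest of this section we fix these data, and we identify $\W_\bas(\mathcal T)$ with its image in $\W(\g)$. Lemmas~\ref{lem:infbasic} and~\ref{lem:adapted} give
\begin{equation}\label{eq:incl}
\W_\bas(\mathcal T)\subset\Bas_\nabla(\g).
\end{equation}

\subsection{The Cartan model}

\begin{definition}[Cartan model]
The \emph{Cartan model} $\Car(\mathcal T)\subset\Omega(M;S\g^*)$ consists of the elements that, on an invariant neighbourhood of each orbit, are invariant sections of $\Lambda F_r^*\otimes SE_r^*$ for some $r$.
\end{definition}

Put $\nabla^\zeta_v\nu=\nabla_v\nu-\zeta(v,\rho\nu)$ and $H=\dd^{\nabla^\zeta}\zeta\in\Omega^3(M;\g)$. Let $\iota_{\rho\zeta}$ be the $\Gamma(S\g^*)$-linear derivation of $\Omega(M;S\g^*)$ with $\bar m\mapsto\rho\zeta$. Let $\partial_H$ be the derivation that kills functions and $\bar m$, and sends $\bar\xi$ to $H$.

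\begin{theorem}\label{thm:cartan}
The derivation
\begin{equation}\label{eq:dCar}
\dd_\Car=-\iota_\rho+\big(\dd^{\nabla^\zeta}+\iota_{\rho\zeta}\big)+\partial_H
\end{equation}
preserves $\Car(\mathcal T)$ and squares to zero on it. The substitution $\tau:\bar\xi\mapsto\bar\xi+\zeta$ is an isomorphism of filtered dg-algebras $\Car(\mathcal T)\to\W_\bas(\mathcal T)$. Hence
\[
H^\bullet(\Car(\mathcal T),\dd_\Car)\cong H^\bullet(B\cG),
\]
and the weight filtration gives Bott's spectral sequence from the page $E_1=H(\Car(\mathcal T),\iota_\rho)$ onwards.
\end{theorem}

\begin{proof}
Work over an invariant open subset of $U_r$. Since $\varepsilon$ and $\Phi_r$ are equivariant, $\alpha\mapsto\alpha(\varepsilon,\Phi_r)$ maps $\Gamma(\Lambda F_r^*\otimes SE_r^*)^\cG$ to $\W(E_r)_\bas$. By Lemma~\ref{lem:average} it is an isomorphism on $\gr$, and hence an isomorphism. By Proposition~\ref{prop:choices}(ii), its composite with $\ell_r^\sharp$ is $\tau$. As $\tau$ does not depend on $r$, it maps $\Car(\mathcal T)$ isomorphically onto $\W_\bas(\mathcal T)$.

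By~\eqref{eq:incl}, the transported differential is $\tau^{-1}(\dd^\nabla-\iota_\rho)\tau$. This derivation sends a function $\varphi$ to $(\partial_i\varphi)\bar m^i$, and it acts on the other generators by
\[
\bar m^i\mapsto-\rho^i_\alpha(\bar\xi^\alpha-\zeta^\alpha),\qquad
\bar\xi^\alpha\mapsto-\big(\omega^\alpha_{i\beta}-\zeta^\alpha_{ij}\rho^j_\beta\big)\bar m^i(\bar\xi^\beta-\zeta^\beta)+\tfrac12(\partial_k\zeta^\alpha_{ij})\bar m^k\bar m^i\bar m^j .
\]
This is~\eqref{eq:dCar}. Its three summands raise the weight by $0$, $1$ and $2$. The remaining claims follow from Theorem~\ref{thm:weil}.
\end{proof}

\subsection{The basic subalgebra of a connection}

In the source-connected case, the tower can be removed from the statement altogether.

\begin{theorem}\label{thm:inf}
Let $\cG$ be source-connected, and let $\nabla$ be as in Proposition~\ref{prop:choices}(i). Then~\eqref{eq:incl} is a quasi-isomorphism, so that
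\[
H^\bullet\big(\Bas_\nabla(\g),\dd^\nabla-\iota_\rho\big)\cong H^\bullet(B\cG)
\]
as algebras.
\end{theorem}

\begin{proof}
The sheaf $O\mapsto\Bas_\nabla(\g|_{\pi^{-1}O})$ on $X$ is an algebra over the invariant functions, so it is fine. As in the proof of Theorem~\ref{thm:weil}, it suffices to work over an invariant open subset of one $U_r$ and to show that $\ell^\sharp:\W(E)_\bas\to\Bas_\nabla(\g)$ is a quasi-isomorphism there. We drop the index $r$.

\emph{Step 1: a homotopy.}
Let $\sigma:TM\to\fc$ be the orthogonal projection onto $\rho(\fc)$ followed by the inverse of $\rho|_\fc$. The basic connections are intertwined by $\rho$ and preserve $\fc$ and the metric. Hence $\nabla^\bas\sigma=0$. Let $h$ be the derivation of $\W(\g)$ of degree $-1$ with
\[
h\xi=0,\qquad h\bar m=0,\qquad h\bar\xi=\sigma\bar m .
\]
On generators we find $h^2=0$ and $[h,\iota_\nu]=0$. The derivation $[L_\nu,h]$ vanishes in degrees zero and one, and~\eqref{eq:L} gives $[L_\nu,h]\bar\xi=(\nabla^\bas_\nu\sigma)\bar m=0$. Thus $h$ preserves $\Bas_\nabla(\g)$. So does the derivation $N=-[\dd,h]$, which commutes with $\dd$ and $h$.

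\emph{Step 2: the spectrum of $N$.}
The derivation $N$ kills functions, so it is a vector bundle endomorphism in each degree. By~\eqref{eq:gens} and~\eqref{eq:dW},
\[
N\bar m=\rho\sigma\bar m,\qquad N\xi=-\sigma\bar m,\qquad N\bar\xi\equiv\sigma\rho\,\bar\xi\mod\I^2 .
\]
Since $\sigma\rho\sigma=\sigma$, it acts as a projection of rank $\rk\fc$ on the odd generators of $\gr\W(\g)$, and likewise on the even generators. Hence $\gr N$ is diagonalizable, with eigenvalues in $\{0,\dots,k\}$ in degree $k$. Its kernel is locally free on $\dim M+\rk E$ generators of degree one and $\rk E$ generators of degree two.

It follows that $\prod_{j=0}^k(N-j)^{k+1}$ vanishes on $\W^k(\g)$. The projection $P$ onto the generalized kernel of $N$ is therefore a polynomial in $N$ in each degree. Its image is a subbundle of the same rank as $\W^k(E)$.

\emph{Step 3: conclusion.}
The derivation $h$ kills $\ell^\sharp\W(E)$, because $h\,\dd(\ell\xi)=\ell\sigma\bar m=0$. So $N$ kills it too. Since $\ell^\sharp$ is fibrewise injective, comparing ranks gives $P\W(\g)=\ell^\sharp\W(E)$. We obtain a decomposition of complexes
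\[
\Bas_\nabla(\g)=\big(\Bas_\nabla(\g)\cap\ell^\sharp\W(E)\big)\oplus(1-P)\Bas_\nabla(\g).
\]
The first summand is $\ell^\sharp\W(E)_\bas$ by Lemmas~\ref{lem:infbasic} and~\ref{lem:adapted}. On the second summand, $N$ is both invertible and null-homotopic, so this summand is acyclic.
\end{proof}

\section{Examples}

\subsection{Groupoids with a Cartan connection}

A Cartan connection is a tight tower with one level, $E=\g$ and $F=TM$. The only adapted connection is $\nabla=D$, the connection induced on $\g$. Theorem~\ref{thm:cartan} gives the following, with no flatness assumption.

\begin{corollary}
For a proper Lie groupoid with a Cartan connection, $\Omega(M;S\g^*)^\cG$ with the differential~\eqref{eq:dCar} computes $H^\bullet(B\cG)$.
\end{corollary}

For the action groupoid of a proper action, take the Maurer--Cartan form and $\Phi=\dd\eta+\frac12[\eta,\eta]$. Then $\nabla$ is trivial and $\zeta=0$, and we recover the classical Cartan model.

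\subsection{Regular groupoids}

Suppose that $\dim\fk_x=r$ is constant. In the proof of Theorem~\ref{thm:tower} we then have $Y_r=M$ and $E_r\cong\ker\rho$. So $\vartheta_r$ alone is a tight tower, and it is a multiplicative Ehresmann connection in the sense of~\cite{FM}. The bundle $F$ is the normal bundle of the orbits. The Cartan model is $\Gamma(\Lambda F^*\otimes S(\ker\rho)^*)^\cG$, as in~\cite{KT1,KT2}, and $\iota_\rho$ vanishes on it.

\begin{example}[The term $\partial_H$ is needed]\label{ex:gerbe}
Let $\cG$ be the central $\mathsf U(1)$-extension of a \v Cech groupoid of $S^3$ whose Dixmier--Douady class generates $H^3(S^3;\mathbb Z)$. This groupoid is proper and regular. The form $\vartheta$ is a gerbe connection. Equivariance of $\Phi=\dd\eta+\zeta$ means that $\sft^*\zeta-\sfs^*\zeta=\dd\vartheta$, so $\zeta$ is a curving and $H=\dd\zeta$ is the curvature $3$-form. The Cartan model is
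\[
\Omega(S^3)[\bar\xi],\qquad\dd_\Car\bar\xi=H,
\]
and its cohomology is $\R$ in degree zero. This agrees with the fact that $B\cG$ is the $3$-connected cover of $S^3$. Without the term $\partial_H$, one would obtain $H^\bullet(S^3)[\bar\xi]$.
\end{example}

\begin{example}[The connection matters]\label{ex:bad}
Let $\cG$ be the trivial bundle of groups $S^1\times\mathsf U(1)$ over $S^1$, so that $H^\bullet(B\cG)=H^\bullet(S^1)[\bar\xi]$. Take $\nabla=\dd+\dd\theta$, where $\theta$ is the angle on the base. Then $\Bas_\nabla(\g)=\Omega(S^1)[\bar\xi]$ with $\dd\bar\xi=-\dd\theta\,\bar\xi$. For $k>0$, the multiples of $\bar\xi^k$ form the de Rham complex of a flat line bundle with non-trivial holonomy, which is acyclic. This connection gives only $H^\bullet(S^1)$.
\end{example}

\subsection{A groupoid that needs a tower}

Our last example uses the familiar fact that monodromy of infinite order restricts the representations of a bundle of tori, cf.~\cite{LO}.

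\begin{example}\label{ex:noCartan}
Let $M_1$ be the product of $\R$ with the set of traceless Hermitian $2\times2$ matrices of operator norm less than one. Let $\cG_1$ be the action groupoid of $\mathsf U(2)$ acting on $M_1$ by conjugation. Embed the strip $\Sigma=(0,1)\times\R$ by $j(a,b)=(\mathrm{diag}(a,-a),b)$. The restriction of $\cG_1$ to $\Sigma$ is the trivial bundle of groups $\Sigma\times\mathsf T$, where $\mathsf T$ is the diagonal torus.

Let $M_2=((0,\infty)\times\R)\setminus\{(2,0)\}$. Let $\cG_2$ be the bundle of tori over $M_2$ with monodromy $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, trivialized over $\Sigma$. We glue $\cG_1$ and $\cG_2$ to a Lie groupoid $\cG$ over $M_1\sqcup M_2$. Its arrows from $M_2$ to $M_1$ are the pairs $(k,z)\in\mathsf U(2)\times\Sigma$, going from $z$ to $k\cdot j(z)$. A compact subset of $M_1\times M_2$ confines $z$ to a compact subset of $\Sigma$, so $\cG$ is proper. To obtain a base of constant dimension, pull back along $M_2\times\R^2\to M_2$.

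Let $V$ be any representation of $\cG$. The weights of the tori on $V|_{M_2}$ form a finite set that is invariant under the monodromy. Since the monodromy is hyperbolic, all weights are zero. Thus $\mathsf T$ acts trivially on $V$ over $j(\Sigma)$, and by continuity also over the fixed line $\{0\}\times\R$. The conjugates of $\mathsf T$ cover $\mathsf U(2)$, so $\mathsf U(2)$ acts trivially on these fibres.

The symbol of a partial adjustment would embed the adjoint representation of $\mathsf U(2)$ in such a fibre. Hence $\cG$ has no partial adjustment. The argument only involves representations and isotropy groups, so it applies to every Morita equivalent groupoid. None of these is regular or has a Cartan connection, but Theorems~\ref{thm:tower} and~\ref{thm:weil} apply to all of them.
\end{example}

\appendix

\section{Existence of trimmings}

\begin{proof}[Proof of Lemma~\ref{lem:trim}]
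By (P2), the set $\{\kappa>0\}$ is a trimming. Now let $\cG$ be source-connected. For an open set $Y\subset M$, let $\cG_Y^\circ$ consist of the arrows that can be joined to a unit within a $\sft$-fibre of $\cG|_Y$. This is an open subgroupoid, and it increases with $Y$. Every arrow of $\cG$, and hence every compact set of arrows, lies in $\cG_Y^\circ$ for some relatively compact $Y$.

Choose a locally finite open cover $\{O_i\}$ of $X$ and compact sets $C_i\subset O_i$ that still cover $X$. The arrows with both ends in $\supp\kappa\cap\pi^{-1}(C_i)$ form a compact set. They therefore lie in $\cG^\circ_{Y_i}$ for some relatively compact open set $Y_i$. Intersecting $Y_i$ with the invariant set $\pi^{-1}(O_i)$ does not affect this, so we may assume that $\pi(Y_i)\subset O_i$. Put $Y=\bigcup_iY_i$. By local finiteness, $\pi$ is proper on $\overline Y$. Moreover, $\cG_Y^\circ$ contains all arrows with both ends in $\supp\kappa$.

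Let $M'\subset Y$ be the saturation of $\{\kappa>0\}$ under $\cG_Y^\circ$. It is open, and it is a trimming. Every arrow with both ends in $M'$ has the form $g_1gg_2$, where $g_1,g_2\in\cG_Y^\circ$ and both ends of $g$ lie in $\{\kappa>0\}$. Hence $\cG|_{M'}=\cG_Y^\circ|_{M'}$. This groupoid is source-connected because $M'$ is invariant under $\cG_Y^\circ$.
\end{proof}

\end{document}
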